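\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\len[1]{\lVert #1\rVert}
\newcommand{\dist}{\mathrm{dist}}

\title{A short proof of the Erd\H{o}s--P\'{o}sa property\\ for induced packings of long $S$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahn and Kwon proved that a graph with a prescribed vertex set $S$ has either $k$ pairwise disjoint and non-adjacent cycles of length at least $\ell$ through $S$, or a set of $\mathcal{O}(\ell\cdot k^{13}+\ell^3\cdot k^2)$ vertices whose closed neighbourhood meets every cycle of length at least $\ell$ through $S$.
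Their proof is algorithmic.

We give a short, self-contained proof of this theorem, including the algorithm, and lower the bound to $\mathcal{O}(\ell\cdot k\log k)$.
The case $\ell=3$ confirms one of their conjectures.
The main idea is to locate a local cutvertex and split it, after which a new ear can be found by two ordinary shortest-path computations.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'{o}sa~\cite{EP} showed that if a graph does not have $k$ vertex-disjoint cycles, then deleting $\mathcal{O}(k\log k)$ vertices turns it into a forest.
Similar dualities hold for long cycles~\cite{FH,MNSW} and for cycles through a prescribed set~\cite{KKM,PW}.
The two constraints can also be combined.
Given an integer $\ell\geq3$ and a vertex set $S$, call a cycle an \emph{$(\ell,S)$-cycle} if it meets $S$ and has at least $\ell$ edges.
Bruhn, Joos, and Schaudt~\cite{BJS} proved the duality for $(\ell,S)$-cycles with a hitting set of size $\mathcal{O}(\ell\cdot k\log k)$.

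A family of cycles is an \emph{induced packing} if its members are pairwise vertex-disjoint and no edge joins two of them.
The matching notion of a hitting set is the closed neighbourhood $B_G(X,1)$ of a small set $X$.
Ahn, Gollin, Huynh, and Kwon~\cite{AGHK} established this form of the duality for cycles and for long cycles.
There are now versions for long holes and thetas~\cite{CMPRR}, planar minors~\cite{CRT}, and even cycles~\cite{AJKLP}, as well as for cycles that are far apart~\cite{DJMM,CDJKMMS,ABBD}.
Prescribed vertices were treated by Ahn and Kwon~\cite[Theorem~1.1]{AK}, who proved the following theorem with $f(k,\ell)=\mathcal{O}(\ell\cdot k^{13}+\ell^3\cdot k^2)$.
We know of no other proof of their result.
We give a much shorter one, with a better bound.

\begin{theorem}\label{thm:main}
The following holds for some function $f(k,\ell)=\mathcal{O}(\ell\cdot k\log k)$.
Given a graph $G$, a set $S\subseteq V(G)$, and integers $k\geq1$ and $\ell\geq3$, one can compute in $\abs{V(G)}^{\mathcal{O}(\ell)}$ time either
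\begin{itemize}[nosep]
\item an induced packing of $k$ $(\ell,S)$-cycles in $G$, or
\item a set $X\subseteq V(G)$ with $\abs{X}\leq f(k,\ell)$ such that $B_G(X,1)$ meets every $(\ell,S)$-cycle of $G$.
\end{itemize}
\end{theorem}

For $\ell=3$ this proves Conjecture~8.2 of~\cite{AK}.
For each fixed $\ell$ the order $k\log k$ is best possible, as one sees by subdividing every edge of the examples in~\cite{EP} $\ell$ times and putting all vertices in $S$.
The proof of Theorem~\ref{thm:main} uses no result from the papers above.

\subsection{Proof overview}

We first discard, greedily, the $(\ell,S)$-cycles of length at most $4\ell$ together with their neighbours.
We then grow a subgraph $H$, the \emph{frame}, one cycle at a time.
Each step puts $\mathcal{O}(\ell)$ vertices into a set $X$, and later steps stay away from their neighbours.

There are two obstacles to this plan.
A shortest ear through $S$ need not be a geodesic, since many edges may join its two sides.
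Also, a long cycle may reach $S$ only by a short detour from $H$.
In~\cite{AK} these lead, respectively, to a classification of chords and fragile ears, and to a second decomposition into subframes.
One device avoids both.

\paragraph{Gates.}
As long as an $(\ell,S)$-cycle remains, there are a vertex $u$ and a partition of the edges at $u$ into two classes with the following property.
Some cycle uses one edge from each class, and every such cycle is long and can be rerouted near $u$ to pass through $S$.
We call this a \emph{gate}.
The rerouting is postponed to the end of the proof, so the frame never has to contain a detour.

\paragraph{Frames.}
We join $u$ to $H$ by a shortest path, split $u$ into two vertices according to the two classes, and reconnect the two resulting parts of a spanning tree of $H$ by a second shortest path.
Neither search involves $S$ or a length constraint.
As a result, vertices of $H$ that are close in the remaining graph are also close in $H$, and this single invariant controls all chords.

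\paragraph{Large frames.}
If the process stops early, then $X$ is the desired set.
Otherwise, after $\mathcal{O}(k\log k)$ steps, $H$ has $k$ cycles that are far apart in $H$.
Rerouting each of them at a gate gives an induced packing.

\medskip
Several ingredients come from earlier work.
The frame method is due to Simonovits~\cite{Sim}, and was adapted to prescribed vertices in~\cite{PW,BJS}.
Adding shortest ears while protecting the neighbourhoods of their ends is the coarse ear-decomposition of~\cite{AGHK}, which is also the starting point of~\cite{AK}.
Our invariant is close to the one maintained by the short models of Czy\.{z}ewska et al.~\cite{CMPRR}.
Discarding cycles of intermediate length is a standard step~\cite{FH,MNSW,AGHK,AK}, and the vertex of a gate is essentially a local cutvertex as studied by Carmesin~\cite{Car}.
Our contribution is to find gates and to use them to choose the ears.

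\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation and recalls the counting argument behind the Erd\H{o}s--P\'{o}sa theorem.
Gates are found in Section~\ref{sec:gates} and frames are built in Section~\ref{sec:frames}.
Section~\ref{sec:packings} extracts an induced packing from a large frame, and Section~\ref{sec:proof} completes the proof.
Section~\ref{sec:open} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, while multigraphs may have loops and parallel edges.
Logarithms are to base $2$.
The integer $\ell\geq3$ and the set $S$ are fixed throughout.

We write $\len{P}$ for the number of edges of a path or cycle $P$, and $xPy$ for the subpath of a path $P$ between $x$ and $y$.
A path with one vertex is \emph{trivial}.
An \emph{$(A,B)$-path} has one end in $A$, the other in $B$, and no internal vertex in $A\cup B$.
For a graph $H$, an \emph{$H$-path} is a non-trivial path whose ends are in $H$ and whose edges and internal vertices are not.
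The distance in $G$ between two vertices, sets, or subgraphs is denoted by $\dist_G(\cdot,\cdot)$, and is infinite if no path of $G$ joins them.
The set of vertices at distance at most $d$ from $X$ in $G$ is $B_G(X,d)$.
A vertex of degree at least $3$ is a \emph{branch vertex}.

The \emph{cycle rank} of a multigraph with $n$ vertices, $m$ edges, and $c$ components is $m-n+c$.
Let $t_k$ be the least positive integer $t$ with $t>6(k-1)\log(4t)$.
Then $t_1=1$ and $t_k=\mathcal{O}(k\log k)$.
The next lemma is a form of the classical argument in~\cite{EP,Sim}.

\begin{lemma}\label{lem:rank}
In a multigraph with maximum degree at most $4$ and cycle rank $t_k$, one can find $k$ vertex-disjoint cycles in polynomial time.
\end{lemma}
\begin{proof}
Let $t:=t_k$.
We perform $k$ rounds.
In each round, first delete vertices of degree at most $1$ and suppress loopless vertices of degree $2$ for as long as possible.
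This preserves the cycle rank and the degree bound, and disjoint cycles of the new multigraph come from disjoint cycles of the old one.
If the cycle rank is positive, then there is a loop or the minimum degree is at least $3$.
In the latter case the number $n$ of vertices satisfies $3n/2-n\leq t$, and breadth-first search finds a cycle with at most $2\log n+2\leq2\log(4t)$ vertices.
Record this loop or cycle and delete its vertices.
Deleting a vertex lowers the cycle rank by at most $3$, so a round lowers it by at most $6\log(4t)$.
By the choice of $t$, it is positive at the start of every round.
\end{proof}

\section{Gates}\label{sec:gates}

A graph is \emph{clean} if it has no $(\ell,S)$-cycle of length at most $4\ell$.
A \emph{witness} for an edge $e$ is a subgraph $K$ that contains $e$, meets $S$, and is either a single edge or a cycle of length less than $\ell$.
A witness has fewer than $\ell$ vertices and has diameter at most $(\ell-1)/2$.

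\begin{lemma}\label{lem:reroute}
Let $C$ be a cycle, let $K$ be a witness for an edge of $C$, and let $s\in V(K)\cap S$.
Then $C\cup K$ has two cycles through $s$, possibly equal, whose union contains $C$.
In particular, if $\len{C}\geq2\ell$, then $C\cup K$ contains an $(\ell,S)$-cycle.
\end{lemma}
\begin{proof}
If $s\in V(C)$, take $C$ twice.
Otherwise $K$ is a cycle with at least two vertices on $C$, so it contains a $C$-path through $s$.
Close this path with each of the two arcs of $C$ between its ends.
\end{proof}

Let $u$ be a vertex of a graph $G$ and let $Z$ be a set of edges incident with $u$.
A cycle \emph{crosses} $(u,Z)$ if it has exactly one edge in $Z$.
To \emph{split $u$ along $Z$} is to replace $u$ by two vertices $u'$ and $u''$, where $u'$ receives the edges in $Z$ and $u''$ receives the other edges at $u$.
The cycles crossing $(u,Z)$ then become exactly the $(u',u'')$-paths.
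We call $(u,Z)$ a \emph{gate} of $G$ if
\begin{enumerate}[label=(G\arabic*),nosep]
\item\label{g:witness} every edge in $Z$ has a witness in $G$,
\item\label{g:long} every cycle of $G$ crossing $(u,Z)$ has length at least $2\ell$, and
\item\label{g:exists} some cycle of $G$ crosses $(u,Z)$.
\end{enumerate}

\begin{proposition}\label{prop:gate}
Given a clean graph $G$, one can in $\abs{V(G)}^{\mathcal{O}(\ell)}$ time either find a gate, with a witness for each of its edges, or conclude that $G$ has no $(\ell,S)$-cycle.
\end{proposition}
\begin{proof}
For $s\in S\cap V(G)$, let $E_s$ be the set of edges having a witness that contains $s$.
For $u\in V(G)$, let $Z_{s,u}$ be the set of edges in $E_s$ incident with $u$.
Every pair $(u,Z_{s,u})$ satisfies~\ref{g:witness}.

Every such pair also satisfies~\ref{g:long}.
Indeed, let $C$ be a cycle with $\len{C}<2\ell$ that has an edge in $E_s$.
By Lemma~\ref{lem:reroute}, each edge of $C$ lies on a cycle through $s$ of length less than $3\ell$.
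Since $G$ is clean, that cycle has length less than $\ell$, so it is a witness.
Hence $E(C)\subseteq E_s$, and $C$ does not cross $(u,Z_{s,u})$.

Now suppose that $G$ has an $(\ell,S)$-cycle.
We show that one of the pairs satisfies~\ref{g:exists}.
Let $D$ be a shortest $(\ell,S)$-cycle, so $\len{D}>4\ell$, and let $s\in V(D)\cap S$.
The edges of $D$ at $s$ are in $E_s$.
It suffices to show that $E(D)\not\subseteq E_s$, since then $D$ crosses $(u,Z_{s,u})$ for some $u\in V(D)$.

Suppose that $E(D)\subseteq E_s$.
Let $Q$ be the subpath of $D$ of length $2\ell$ with midpoint $s$, and let $v$ be a vertex with $\dist_D(s,v)=\lfloor\len{D}/2\rfloor$.
Then $v\notin V(Q)$.
As $v$ lies in a witness containing $s$, there is a $(v,V(Q))$-path of length less than $\ell$.
Let $x$ be its end in $Q$, and choose an end $q$ of $Q$ such that $xQq$ contains $sQq$.
The arc of $D$ from $v$ to $q$ that meets $Q$ only in $q$ has length at most $\lceil\len{D}/2\rceil-\ell$.
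The union of these two paths from $v$ contains an $(x,q)$-path of length less than $\len{D}/2$ with no internal vertex in $Q$.
Together with $xQq$, it forms an $(\ell,S)$-cycle of length less than $\len{D}/2+2\ell<\len{D}$, a contradiction.

The algorithm computes the sets $E_s$ and the witnesses by listing all cycles of length less than $\ell$.
It then tests~\ref{g:exists} for each pair $(u,Z_{s,u})$ by splitting $u$ and searching for a $(u',u'')$-path.
\end{proof}

\section{Frames}\label{sec:frames}

In this section and the next, $G$ is a clean graph and $r:=14\ell$.

\subsection{Tight paths}

Let $H$ and $G'$ be subgraphs of $G$, and let $\lambda\geq1$.
We say that $H$ is \emph{$(\lambda,\rho)$-straight in $G'$} if
\[
\dist_H(x,y)\leq\lambda\len{Q}
\]
for every path $Q$ of $G'$ with $\len{Q}\leq\rho$ whose ends $x$ and $y$ are in $H$.
It is enough to check this when $Q$ is an $H$-path, because in general $Q$ is a concatenation of $H$-paths and edges of $H$.

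A path or cycle $R$ of $G'$ is \emph{tight for $H$ in $G'$} if every $(H\cup R)$-path $Q$ of $G'$ with ends $x\notin V(H)$ and $y$ satisfies
\[
\len{Q}\geq
\begin{cases}
\dist_R(x,V(R)\cap V(H)) & \text{if } y\in V(H),\\
\dist_R(x,y) & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:tight}
If $H$ is $(\lambda,\rho)$-straight in $G'$ and $R$ is tight for $H$ in $G'$, then $H\cup R$ is $(2\lambda+1,\rho/2)$-straight in $G'$.
\end{lemma}
\begin{proof}
Let $Q$ be an $(H\cup R)$-path of $G'$ with ends $x$ and $y$ and with $\len{Q}\leq\rho/2$.
If both ends are in $H$, use straightness, and if neither is, use tightness.
So let $x\notin V(H)$ and $y\in V(H)$.
Then $R$ has a path of length at most $\len{Q}$ from $x$ to some $a\in V(H)$.
Thus $\dist_{G'}(a,y)\leq2\len{Q}\leq\rho$, and hence $\dist_{H\cup R}(x,y)\leq\len{Q}+2\lambda\len{Q}$.
\end{proof}

\subsection{The construction}

We construct \emph{frames} $H_i$, spanning forests $F_i$ of $H_i$, vertex sets $W_i\subseteq X_i$, and graphs $G_i$ with $F_i\subseteq G_i\subseteq G$.
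Initially $H_0$ and $F_0$ have no vertices, $W_0=X_0=\emptyset$, and $G_0=G$.
For $i\geq1$, apply Proposition~\ref{prop:gate} to the clean graph $G_{i-1}$.
If it reports that there is no $(\ell,S)$-cycle, stop.
Otherwise it returns a gate $(u_i,Z_i)$ of $G_{i-1}$, and we perform \emph{step $i$} as follows.

\begin{enumerate}[label=(\Alph*)]
\item Let $P_i$ be a shortest path of $G_{i-1}$ from $u_i$ to $V(H_{i-1})$.
If there is none, let $P_i$ be the trivial path at $u_i$.
Let $T_i$ be the component of the forest $F_{i-1}\cup P_i$ that contains $u_i$.

\item Split $u_i$ along $Z_i$ in $G_{i-1}$.
The tree $T_i$ falls into two trees, with vertex sets $A_i\ni u_i'$ and $B_i\ni u_i''$.
Let $R_i^*$ be a shortest $(A_i,B_i)$-path in the split graph, which exists by~\ref{g:exists}.
Let $R_i$ be the corresponding path or cycle of $G_{i-1}$.
By the \emph{ends} of $R_i$ we mean the vertices corresponding to the ends of $R_i^*$.

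\item The two trees together with $R_i^*$ form a tree, which has a unique $(u_i',u_i'')$-path.
So $T_i\cup R_i$ has a unique cycle, and this cycle crosses $(u_i,Z_i)$.
Let $e_i$ be its edge in $Z_i$, and let $K_i$ be a witness for $e_i$ in $G_{i-1}$.

\item Let $W_i$ consist of $W_{i-1}$ and the ends of $P_i$ and $R_i$, and put
\begin{align*}
H_i&:=H_{i-1}\cup P_i\cup R_i,\\
F_i&:=(F_{i-1}\cup P_i\cup R_i)-e_i,\\
X_i&:=B_{H_i}(W_i,r)\cup V(K_1\cup\dots\cup K_i).
\end{align*}
The graph $G_i$ has vertex set $V(H_i)\cup(V(G)\setminus B_G(X_i,1))$.
Its edges are those of $F_i$ and all edges of $G$ with both ends in $V(G_i)\setminus X_i$.
\end{enumerate}

Note that $u_i\in W_i$, that $X_{i-1}\subseteq X_i$, and that $G-B_G(X_i,1)$ is a subgraph of $G_i$.
The next lemma shows in particular that $F_i$ is a forest in $G_i$, so the construction can continue.

\begin{lemma}\label{lem:invariants}
The following hold after step $i$.
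\begin{enumerate}[label=(\roman*),nosep]
\item\label{i:nested} $F_i\subseteq G_i\subseteq G_{i-1}$, and no edge in $E(H_i)\setminus E(H_{i-1})$ has an end in $X_{i-1}$.
\item\label{i:forest} $F_i=H_i-\{e_1,\ldots,e_i\}$ is a forest, distinct components of $F_i$ lie in distinct components of $G_i$, and $H_i$ has cycle rank $i$.
\item\label{i:straight} $H_i$ is $(7,\ell)$-straight in $G_{i-1}$ and $(1,4\ell)$-straight in $G_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$; the required properties of $H_0$ and $F_0$ are trivial.
Let $H':=H_{i-1}\cup P_i$.

\ref{i:nested}
We have $F_i\subseteq G_{i-1}$ and $X_{i-1}\subseteq X_i$, so the inclusions follow from the definition of $G_i$.
A new edge of $H_i$ is an edge of $G_{i-1}$ outside $F_{i-1}$, so it has no end in $X_{i-1}$.

\ref{i:forest}
For $j<i$, the edge $e_j$ is not in $F_j$ and has the end $u_j\in X_j$.
So it is not in $G_j$, and hence not in $P_i\cup R_i$.
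This gives $F_i=H_i-\{e_1,\ldots,e_i\}$.
By induction and the choice of $P_i$, distinct components of $F_{i-1}\cup P_i$ lie in distinct components of $G_{i-1}$.
In particular,
\begin{equation}\label{eq:tree}
\text{every vertex of $H'$ in the component of $G_{i-1}$ containing $u_i$ belongs to $T_i$.}
\end{equation}
Thus $R_i$ meets $H'$ only in its ends, and $F_i$ arises from $F_{i-1}\cup P_i$ by replacing $T_i$ with the tree $(T_i\cup R_i)-e_i$.
The assertions about $F_i$ follow.
Adding $P_i$ to $H_{i-1}$ leaves the cycle rank unchanged, and adding $R_i$ raises it by one.

\ref{i:straight}
By its choice, $P_i$ is tight for $H_{i-1}$ in $G_{i-1}$.
We check that $R_i$ is tight for $H'$ in $G_{i-1}$.
Let $Q$ be an $H_i$-path of $G_{i-1}$ with ends $x\notin V(H')$ and $y$.
Since $u_i$ is not an internal vertex of $Q$, we may view $Q$ as a path of the split graph.
If $y\notin V(H')$, then $\len{Q}\geq\len{xR_i^*y}$ by the minimality of $R_i^*$.
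If $y\in V(H')$, then by~\eqref{eq:tree} the path $Q$ ends in $A_i$ or $B_i$, say in $A_i$.
Again by minimality, $Q$ is at least as long as the part of $R_i^*$ between $x$ and $A_i$.
So $R_i$ is tight.
As $H_{i-1}$ is $(1,4\ell)$-straight in $G_{i-1}$, Lemma~\ref{lem:tight} shows that $H'$ is $(3,2\ell)$-straight and $H_i$ is $(7,\ell)$-straight in $G_{i-1}$.

Now let $Q$ be an $H_i$-path of $G_i$ with ends $x$ and $y$ and with $\len{Q}\leq4\ell$.
As $Q$ has no edge in $F_i$, it avoids $X_i$.
So in $H_i$, both $x$ and $y$ are at distance more than $r>\len{Q}$ from the ends of $P_i$ and $R_i$.
If one of $x$ and $y$ is outside $H'$, then the tightness of $R_i$ forces the other to be outside $H'$ too, and gives $\dist_{R_i}(x,y)\leq\len{Q}$.
Otherwise $Q$ is an $H'$-path.
If one of its ends is outside $H_{i-1}$, then in the same way $\dist_{P_i}(x,y)\leq\len{Q}$.
In the remaining case, $\dist_{H_{i-1}}(x,y)\leq\len{Q}$ by induction.
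\end{proof}

A branch vertex is \emph{created} at step $j$ if it is a branch vertex of $H_j$ but not of $H_{j-1}$.

\begin{lemma}\label{lem:shape}
The following hold after step $i$.
\begin{enumerate}[label=(\roman*),nosep]
\item\label{s:degree} Each step $j\leq i$ creates at most two branch vertices, and they lie in $W_j$.
They have degree at most $4$ in $H_i$, and degree $3$ if there are two.
\item\label{s:far} Branch vertices created at different steps are at distance more than $r$ in $H_i$.
\item\label{s:girth} Every cycle of $H_i$ has length at least $2\ell$.
\item\label{s:size} $\abs{X_i}\leq227\ell\cdot i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{s:degree}
If $P_j$ is non-trivial, then $u_j$ is a leaf of $T_j$.
In that case one of $A_j$ and $B_j$ is a singleton consisting of a copy of $u_j$, and so $u_j$ is an end of $R_j$.
Hence, whether or not $P_j$ is trivial, step $j$ raises the sum of $\max\{\deg(v)-2,0\}$ over the vertices $v$ of the frame by at most $2$, and only at ends of $P_j$ and $R_j$.
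These ends lie in $X_j$, so they receive no further edges by Lemma~\ref{lem:invariants}\ref{i:nested}.

\ref{s:far}
We prove more generally that
\begin{equation}\label{eq:far}
\dist_{H_i}(W_j,z)>r\quad\text{whenever $j<i$ and $z$ is an end of an edge in $E(H_i)\setminus E(H_j)$.}
\end{equation}
On a path of $H_i$ from $W_j$ to $z$, let $z'$ be the first vertex incident with an edge in $E(H_i)\setminus E(H_j)$.
The path up to $z'$ lies in $H_j$, and $z'\notin X_j$ by Lemma~\ref{lem:invariants}\ref{i:nested}.
So this part has length more than $r$.

\ref{s:girth}
Let $C$ be a cycle of $H_i$ and let $h$ be least with $C\subseteq H_h$.
If $C$ contains $e_j$ for some $j<h$, then it contains $u_j\in W_j$ and an edge outside $H_j$, so $\len{C}>r$ by~\eqref{eq:far}.
Otherwise $C$ is the unique cycle of $F_{h-1}\cup P_h\cup R_h$.
It crosses the gate $(u_h,Z_h)$ of $G_{h-1}$, so $\len{C}\geq2\ell$ by~\ref{g:long}.

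\ref{s:size}
The graph $H_i$ has maximum degree at most $4$, and $W_i$ contains all its branch vertices.
Thus $\abs{B_{H_i}(W_i,r)}\leq(4r+1)\abs{W_i}\leq4i(56\ell+1)$.
The witnesses contribute fewer than $\ell\cdot i$ further vertices.
\end{proof}

\section{Large induced packings}\label{sec:packings}

\begin{proposition}\label{prop:packing}
If the construction completes $t_k$ steps, then one can find an induced packing of $k$ $(\ell,S)$-cycles in $G$ in polynomial time.
\end{proposition}
\begin{proof}
Let $t:=t_k$ and $H:=H_t$.

\begin{claim}\label{clm:far}
One can find $k$ cycles of $H$ that are pairwise at distance more than $r$ in $H$.
\end{claim}
\begin{subproof}
Whenever a step creates two branch vertices at distance at most $r$ in $H$, choose a shortest path of $H$ between them and call it a \emph{link}.
By Lemma~\ref{lem:shape}\ref{s:degree} and~\ref{s:far}, the ends of a link have degree $3$ and its internal vertices have degree $2$.
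Hence the links are pairwise vertex-disjoint, and contracting each of them to a vertex gives a multigraph with maximum degree at most $4$ and cycle rank $t$.
Lemma~\ref{lem:rank} finds $k$ vertex-disjoint cycles in it.
They lift to vertex-disjoint cycles of $H$, no two of which meet the same link.
A shortest path of $H$ between two of these cycles joins two branch vertices.
If it had length at most $r$, then these vertices would have been created at the same step and would be the ends of a link, which is impossible.
\end{subproof}

Let $U_i:=V(H_i\cup K_1\cup\dots\cup K_i)=V(H_i)\cup X_i$.
A vertex of $V(K_j)\setminus V(H_j)$ is not in $G_j$, so it belongs to no later frame or witness.
We can therefore define $\pi\colon U_t\to V(H)$ by letting $\pi(x):=x$ for $x\in V(H)$, and $\pi(x):=u_j$ for $x\in V(K_j)\setminus V(H_j)$.
The witness $K_j\subseteq G_{j-1}$ contains $u_j$ and has diameter at most $(\ell-1)/2$, and $H_j$ is $(7,\ell)$-straight in $G_{j-1}$.
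Hence
\begin{equation}\label{eq:witness}
\dist_H(\pi(x),u_j)\leq7\ell/2\quad\text{for all }x\in V(K_j).
\end{equation}

\begin{claim}\label{clm:edge}
If $x,y\in U_t$ are adjacent in $G$, then $\dist_H(\pi(x),\pi(y))\leq7\ell$.
\end{claim}
\begin{subproof}
Let $i$ be least with $x,y\in U_i$, and assume that $x\notin U_{i-1}$.
Then $x$ is a vertex of $G_{i-1}$ outside $H_{i-1}$, so $x\notin B_G(X_{i-1},1)$.
Thus neither $x$ nor $y$ is in $X_{i-1}$.
It follows that both lie in $V(H_i\cup K_i)\subseteq V(G_{i-1})$, and that $xy$ is an edge of $G_{i-1}$.
Each $z\in\{x,y\}$ satisfies $\pi(z)\in V(H_i)$ and $\dist_{G_{i-1}}(z,\pi(z))\leq(\ell-1)/2$.
So $\dist_{G_{i-1}}(\pi(x),\pi(y))\leq\ell$, and the claim follows because $H_i$ is $(7,\ell)$-straight in $G_{i-1}$.
\end{subproof}

Let $C_1,\ldots,C_k$ be the cycles from Claim~\ref{clm:far}.
Since $F_t$ is a forest, each $C_h$ contains some $e_j$, and hence $u_j$.
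By Lemmas~\ref{lem:shape}\ref{s:girth} and~\ref{lem:reroute}, the graph $C_h\cup K_j$ contains an $(\ell,S)$-cycle $D_h$.
By~\eqref{eq:witness}, we have $\dist_H(\pi(x),C_h)\leq7\ell/2$ for every $x\in V(D_h)$.
If $D_h$ and $D_{h'}$ with $h\neq h'$ shared a vertex or were joined by an edge, then Claim~\ref{clm:edge} would give
\[
\dist_H(C_h,C_{h'})\leq7\ell/2+7\ell+7\ell/2=r,
\]
contrary to Claim~\ref{clm:far}.
So $\{D_1,\ldots,D_k\}$ is an induced packing.
\end{proof}

\section{A proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
f(k,\ell):=4\ell(k-1)+227\ell(t_k-1)=\mathcal{O}(\ell\cdot k\log k).
\]
While the current graph has an $(\ell,S)$-cycle of length at most $4\ell$, record one and delete its closed neighbourhood.
The recorded cycles form an induced packing in $G$, so we may assume that there are fewer than $k$ of them.
Let $X'$ be the union of their vertex sets.
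Then $\abs{X'}\leq4\ell(k-1)$, and $G':=G-B_G(X',1)$ is clean.

Run the construction of Section~\ref{sec:frames} on $G'$ for at most $t_k$ steps.
If all $t_k$ steps are completed, then Proposition~\ref{prop:packing} gives an induced packing of $k$ $(\ell,S)$-cycles in $G'$, and hence in $G$.
Otherwise it stops after $i<t_k$ steps because $G_i$ has no $(\ell,S)$-cycle.
Let $X:=X'\cup X_i$.
Then $G-B_G(X,1)$ is a subgraph of $G'-B_{G'}(X_i,1)$, and hence of $G_i$, so it has no $(\ell,S)$-cycle.
By Lemma~\ref{lem:shape}\ref{s:size}, we have $\abs{X}\leq f(k,\ell)$.

Each recorded cycle is found in $\abs{V(G)}^{\mathcal{O}(\ell)}$ time by exhaustive search, and there are at most $\abs{V(G)}$ of them.
Each step adds an edge to the frame, so there are at most $\abs{E(G)}$ steps.
A step consists of one call to Proposition~\ref{prop:gate} and a polynomial-time computation.
The total time is therefore $\abs{V(G)}^{\mathcal{O}(\ell)}$.
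\end{proof}

The only non-polynomial task in this algorithm is to find a cycle of a given length at most $4\ell$ through a given vertex and a given edge.
Using colour-coding~\cite{AYZ} for this task reduces the running time to $2^{\mathcal{O}(\ell)}\abs{V(G)}^{\mathcal{O}(1)}$.

\section{Open problems}\label{sec:open}

Two conjectures of Ahn and Kwon are not settled by our argument.
The first~\cite[Conjecture~8.6]{AK} asks for $f(k,\ell)=\mathcal{O}(\ell\cdot k+k\log k)$, which is the correct order for ordinary packings of long cycles~\cite{MNSW}.
We pay $\mathcal{O}(\ell)$ vertices at each of $\mathcal{O}(k\log k)$ steps.
To reach the conjectured bound by this route, one would have to make most steps much cheaper.

The second~\cite[Conjecture~8.8]{AK} concerns $(\ell,S)$-cycles that are pairwise at distance more than $d$.
Proposition~\ref{prop:gate} does not depend on the notion of packing, and may be useful there.
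Our proof of Claim~\ref{clm:edge}, however, is specific to $d=1$, since a longer path between two surviving vertices may pass through vertices that were deleted earlier.

\end{document}
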